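\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\1}{\mathbf 1}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\Gr}{\mathsf G}
\newcommand{\cone}{\mathcal C}
\newcommand{\E}{\mathcal E}

\title{Weighted Dirichlet heat traces: the full range of exponents\\ on Lipschitz domains and an extension to rough sets}
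\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the short-time asymptotics of the Dirichlet heat trace weighted by the power $\alpha$ of the distance to the boundary, on every bounded Lipschitz domain and for every $\alpha>-3$. This range is optimal and removes a restriction in terms of the Hardy constant from a theorem of Kersten. We also characterize the bounded factors that may be included in the weight. At the endpoint $\alpha=-3$ we obtain Ozawa's formula for normal derivatives of eigenfunctions, almost everywhere on a Lipschitz boundary. The full range can fail for H\"older boundaries, but for $\alpha>-1$ it suffices that the inner Minkowski content equals the perimeter. Two-term asymptotics of weighted Riesz means are given as an application.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper asks how singular a weight, and how rough a domain, may be before the short-time asymptotics of a weighted heat trace break down.

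Let $n\ge2$ and let $\Omega\subset\R^n$ be nonempty, open and bounded. We write $\lambda_1\le\lambda_2\le\dots$ for the eigenvalues of the Dirichlet Laplacian $-\Delta$ on $\Omega$, $\{u_k\}$ for a real orthonormal basis of eigenfunctions, and $p_\Omega(x,y;t)$ for the heat kernel. Put
\[
d(x)=\dist(x,\Omega^c),\qquad q_t(x)=(4\pi t)^{n/2}p_\Omega(x,x;t)=(4\pi t)^{n/2}\sum_ke^{-t\lambda_k}u_k(x)^2 .
\]
For $g\in L^\infty(\Omega)$ and $\alpha\in\R$, the weighted heat trace is
\[
Z_{g,\alpha}(t)=\int_\Omega g\,d^\alpha q_t\,dx,\qquad Z_\alpha=Z_{1,\alpha}.
\]

On a half-space, $q_t=1-e^{-d^2/t}$ vanishes quadratically at the boundary, which suggests the range $\alpha>-3$. On a Lipschitz domain the quadratic decay fails pointwise, for instance at a reentrant corner. Kersten \cite[Theorem 1.1]{K} found the asymptotics of $Z_{g,\alpha}$ on Lipschitz domains for $g$ continuous near $\partial\Omega$ and
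\[
\alpha>\alpha^*(c_w):=\max\{-2-2/c_w,\,-3\}.
\]
Here the weak Hardy constant $c_w$ is the infimum of those $c>0$ for which, with some $\Lambda\ge0$,
\begin{equation}\label{eq:hardy}
\|f/d\|_2^2\le c^2\|\nabla f\|_2^2+\Lambda\|f\|_2^2\qquad\text{for all }f\in H^1_0(\Omega).
\end{equation}

Our first theorem shows that the Hardy constant plays no role. To state it, we set
\[
G_g(r)=\frac1r\int_{\{x\in\Omega\,:\,d(x)<r\}}g\,dx,\qquad \mean g=\lim_{r\to0}G_g(r),
\]
and call $\mean g$ the \emph{boundary mean} of $g$ if the limit exists. Euler's constant is denoted by $\gamma_E$.

\begin{theorem}\label{thm:main}
Let $\Omega$ have Lipschitz boundary and let $g\in L^\infty(\Omega)$ have a boundary mean. For every $\alpha>-3$, the integral $Z_{g,\alpha}(t)$ converges absolutely for all $t>0$, and as $t\to0$,
\begin{equation}\label{eq:main}
Z_{g,\alpha}(t)=\begin{cases}
\displaystyle\int_\Omega g\,d^\alpha dx-\frac12\Gamma\Big(\frac{1+\alpha}2\Big)\mean g\,t^{\frac{1+\alpha}2}+o\big(t^{\frac{1+\alpha}2}\big),&\alpha>-1,\\[1em]
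\displaystyle\int_{\{d\ge\sqrt t\}}g\,d^{-1}dx+\frac{\gamma_E}2\mean g+o(1),&\alpha=-1,\\[1em]
\displaystyle-\frac12\Gamma\Big(\frac{1+\alpha}2\Big)\mean g\,t^{\frac{1+\alpha}2}+o\big(t^{\frac{1+\alpha}2}\big),&\alpha<-1.
\end{cases}
\end{equation}
Neither the assumption on $\alpha$ nor the one on $g$ can be weakened:
\begin{enumerate}
\item[(i)] If $\alpha\le-3$, then $Z_\alpha(t)=\infty$ for all $t>0$.
\item[(ii)] If $g\in L^\infty(\Omega)$ satisfies \eqref{eq:main} for one $\alpha\in(-3,\infty)\setminus\{-1\}$, with some number in place of $\mean g$, then $g$ has a boundary mean, and it equals that number.
\end{enumerate}
\end{theorem}

We compare this with earlier results in the next remarks.

\begin{remark}
The range of exponents is larger than in \cite{K} whenever $c_w>2$. Example~\ref{ex:cone} gives Lipschitz domains for which $\alpha^*(c_w)$ is arbitrarily close to $-2$.
\end{remark}

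\begin{remark}
If $g$ is a bounded Borel function on $\overline\Omega$ that is continuous at almost every boundary point, then $\mean g=\int_{\partial\Omega}g\,d\mathcal H^{n-1}$; see Lemma~\ref{lem:cont}. This covers both classes of bounded weights in \cite{K}: functions continuous near $\partial\Omega$, and $\1_A$ with $\mathcal H^{n-1}(\partial A\cap\partial\Omega)=0$. For $\alpha=-1$, the integral in \eqref{eq:main} equals
\[
\int_{\sqrt t}^\infty G_g(r)\frac{dr}r-G_g(\sqrt t)=\tfrac12\mean g|\log t|+o(|\log t|).
\]
The right-hand side is the expansion in \cite{K}, so \eqref{eq:main} reduces the remainder from $o(|\log t|)$ to $o(1)$.
\end{remark}

\begin{remark}
The case $g=1$, $\alpha=0$ is due to Brossard and Carmona \cite{BC} for $C^1$ boundaries and to Brown \cite{Br} for Lipschitz boundaries. For smooth boundaries, van den Berg, Gilkey, Kirsten and Seeley \cite{BGKS} obtained complete expansions. Upper bounds near the boundary were derived from Hardy's inequality by Davies \cite{Da} and, with the sharp order in $t$, by van den Berg \cite{B09}.
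\end{remark}

As in \cite{K}, the proof starts from the decomposition
\begin{equation}\label{eq:split}
Z_{g,\alpha}(t)=\int_\Omega g\,d^\alpha\big(1-e^{-d^2/t}\big)dx+\int_\Omega g\,d^\alpha\big(q_t-1+e^{-d^2/t}\big)dx .
\end{equation}
The first integral produces \eqref{eq:main}. We estimate the second in three regions:
\begin{itemize}
\item For $d\gg\sqrt t$, the heat kernel is close to the free one.
\item For $d\asymp\sqrt t$, a blow-up argument shows that $\Omega$ resembles a half-space at most points.
\item For $d\ll\sqrt t$, the quadratic decay holds on average: $\int_{\{d<r\}}q_t\,dx\lesssim r^3/t$.
\end{itemize}
The last bound is responsible for the full range. In place of Hardy's inequality, its proof uses translations across the boundary, a technique of Nirenberg that Savar\'e \cite{Sa} developed for Lipschitz domains.

To reach the endpoint $\alpha=-3$, we show that the half-space approximation even has a small \emph{relative} error. Fix $a>1$, and for $y\in\partial\Omega$ let
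\[
\cone(y)=\{x\in\Omega:|x-y|<a\,d(x)\},\qquad \E_t(y)=\sup_{x\in\cone(y)}\Big|\frac{q_t(x)}{1-e^{-d(x)^2/t}}-1\Big| .
\]

\begin{theorem}\label{thm:rel}
If $\Omega$ has Lipschitz boundary, then $\E_t\to0$ as $t\to0$, almost everywhere on $\partial\Omega$ and in $L^1(\partial\Omega)$.
\end{theorem}

\begin{corollary}\label{cor:end}
Let $\Omega$ have Lipschitz boundary. For almost every $y\in\partial\Omega$, the limits $\partial_\nu u_k(y)$ of $u_k(x)/d(x)$ as $x\to y$ in $\cone(y)$ exist. Put $N_t=(4\pi t)^{n/2}\sum_ke^{-t\lambda_k}(\partial_\nu u_k)^2$ and let $g\in C(\overline\Omega)$.
\begin{enumerate}
\item[(i)] Almost everywhere and in $L^1(\partial\Omega)$,
\begin{equation}\label{eq:ozawa}
\lim_{t\to0}tN_t=1,\qquad \lim_{\lambda\to\infty}\lambda^{-\frac n2-1}\sum_{\lambda_k<\lambda}(\partial_\nu u_k)^2=\frac1{(4\pi)^{n/2}\Gamma(\frac n2+2)} .
\end{equation}
\item[(ii)] For all small $t$, we have $\lim_{\alpha\downarrow-3}(\alpha+3)Z_{g,\alpha}(t)=\int_{\partial\Omega}gN_t\,d\mathcal H^{n-1}$.
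\item[(iii)] The remainder in \eqref{eq:main} is $(\alpha+3)^{-1}o(t^{(1+\alpha)/2})$, uniformly in $\alpha\in(-3,-2]$.
\end{enumerate}
\end{corollary}

For smooth boundaries, the second limit in \eqref{eq:ozawa} is Ozawa's formula \cite{Oz}.

We next drop the Lipschitz assumption. Let $\Per(\Omega)$ be the perimeter in the sense of De Giorgi, and consider the condition
\begin{equation}\label{eq:M}\tag{M}
\lim_{r\to0}\frac{|\{x\in\Omega:d(x)<r\}|}r=\Per(\Omega)<\infty .
\end{equation}

\begin{theorem}\label{thm:rough}
Let $\Omega$ satisfy \eqref{eq:M} and let $g\in L^\infty(\Omega)$ have a boundary mean. Then $Z_{g,\alpha}(t)$ converges absolutely and \eqref{eq:main} holds for all $\alpha>-1$. If $\Omega$ also satisfies a Hardy inequality \eqref{eq:hardy}, the same is true for all $\alpha>\alpha^*(c_w)$.
\end{theorem}

\begin{remark}\label{rem:M}
Condition \eqref{eq:M} holds if $\partial\Omega$ is a Lipschitz image of a compact subset of $\R^{n-1}$ and $\Per(\Omega)=\mathcal H^{n-1}(\partial\Omega)$. Indeed, the $r$-neighborhood of $\partial\Omega$ then has volume $(2\Per(\Omega)+o(1))r$ \cite[Theorem 2.106]{AFP}. By lower semicontinuity of the perimeter, its inner and outer parts each have volume at least $(\Per(\Omega)+o(1))r$; compare \cite{ACV}. In particular, the interior of any rectifiable Jordan curve satisfies \eqref{eq:M}, because its perimeter is the length of the curve \cite{ACMM}. Since $c_w\le4$ in this case \cite{An}, all $\alpha>-5/2$ are covered. Sets with slits of positive $(n-1)$-dimensional measure are not treated here.
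\end{remark}

\begin{remark}
Under \eqref{eq:M} alone the range $\alpha>-1$ is optimal, by Example~\ref{ex:dust}. Example~\ref{ex:thorn} shows that, in $\R^3$, Theorem~\ref{thm:main} is false for $C^{0,\theta}$ boundaries with any $\theta<1$, even under \eqref{eq:M}.
\end{remark}

We call $\alpha$ \emph{admissible} for $\Omega$ if the pair is covered by Theorem~\ref{thm:main} or Theorem~\ref{thm:rough}. Our application concerns Riesz means. For $\gamma\geq0$, let $L_\gamma=(4\pi)^{-n/2}\Gamma(\gamma+1)/\Gamma(\gamma+1+\frac n2)$.

\begin{corollary}\label{cor:riesz}
Let $\alpha\ne-1$ be admissible for $\Omega$, let $g\in L^\infty(\Omega)$ have a boundary mean, and let $\gamma\ge0$ satisfy $\gamma>\alpha$. Then, as $\lambda\to\infty$,
\begin{multline*}
\sum_{\lambda_k<\lambda}(\lambda-\lambda_k)^\gamma\int_\Omega g\,d^\alpha u_k^2\,dx=L_\gamma\lambda^{\gamma+\frac n2}\int_\Omega g\,d^\alpha dx\\
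-\frac{\Gamma(\gamma+1)\Gamma(\frac{1+\alpha}2)}{2(4\pi)^{n/2}\Gamma(\gamma+\frac{n+1-\alpha}2)}\mean g\,\lambda^{\gamma+\frac{n-1-\alpha}2}+o\big(\lambda^{\gamma+\frac{n-1-\alpha}2}\big),
\end{multline*}
where the first term on the right is omitted if $\alpha<-1$.
\end{corollary}

For $\alpha>-1$, only the leading term was obtained in \cite{K}. Note that $\gamma=0$ is allowed when $\alpha<0$. For $g=1$ and $\alpha=0$, Theorem~\ref{thm:rough} and Corollary~\ref{cor:riesz} extend Brown's theorem and the Dirichlet part of \cite[Theorem 1.1]{FL} from Lipschitz sets to all sets satisfying \eqref{eq:M}.

\subsection{Notation}
Sets such as $\{d<r\}$ are understood as subsets of $\Omega$, and $V(r)=|\{d<r\}|$. We write $\sigma=|D\1_\Omega|$ for the perimeter measure, which is $\mathcal H^{n-1}|_{\partial\Omega}$ if the boundary is Lipschitz. The ball of radius $r$ about $x$ is $B_r(x)$, and $B_r=B_r(0)$. Constants in $\lesssim$ and $\asymp$ may depend on $\Omega$, $g$, $a$ and the exponents, but not on points, times or radii. Throughout, $s=\sqrt t$.

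\subsection{Structure of the paper}
Section~\ref{sec:geo} contains the geometric input, and Section~\ref{sec:maint} evaluates the first integral in \eqref{eq:split}. Section~\ref{sec:kernel} compares the heat kernel with that of a half-space and with the Green function. The three regions are treated in Section~\ref{sec:regions}, and the proofs are completed in Section~\ref{sec:proofs}. The examples are in Section~\ref{sec:ex}.

\section{Geometric constructions}\label{sec:geo}

\subsection{Integrals over boundary layers}
Under \eqref{eq:M}, we have $V(r)\lesssim r$ for all $r>0$. Summation over the shells $\{2^j\ell\le d<2^{j+1}\ell\}$ gives
\begin{equation}\label{eq:dyadic}
\int_{\{d<\ell\}}d^\beta dx\lesssim\ell^{\beta+1}\quad(\beta>-1),\qquad\int_{\{d\ge\ell\}}d^\beta dx\lesssim\ell^{\beta+1}\quad(\beta<-1).
\end{equation}

If $\Omega$ has Lipschitz boundary, we fix finitely many $\chi_i\in C_c^\infty(\R^n)$ with $\sum\chi_i^2=1$ near $\partial\Omega$ and with the following property. After a rotation, $\Omega$ agrees near $\supp\chi_i$ with $D_i=\{x_n>\psi_i(x')\}$, where $\psi_i\colon\R^{n-1}\to\R$ is $L$-Lipschitz. We take the supports so small that each $x\in\Omega\cap\supp\chi_i$ satisfies $d(x)=\dist(x,D_i^c)$ and $y=(x',\psi_i(x'))\in\partial\Omega$. Writing $x=y+\tau e_n$, we then have
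\begin{equation}\label{eq:chart}
\tau/\sqrt{1+L^2}\le d(x)\le\tau .
\end{equation}
Enlarging $a$ only strengthens our statements. We therefore assume $a>\sqrt{1+L^2}$, so that $x\in\cone(y)$.

\begin{lemma}\label{lem:nt}
Let $\Omega$ have Lipschitz boundary and let $h$ be measurable on $\Omega$. Suppose that $\sup_{\cone(y)}|h|\le h^*(y)$ with $h^*\in L^1(\partial\Omega)$, and that $h$ has a limit $h(y)$ at $y$ within $\cone(y)$ for almost every $y$. Then $\mean h=\int h\,d\sigma$. In particular, $\Omega$ satisfies \eqref{eq:M}.
\end{lemma}

\begin{proof}
For small $r$,
\[
G_h(r)=\sum_i\int_{\R^{n-1}}\frac1r\int_0^\infty\big(\chi_i^2h\1_{\{d<r\}}\big)(y+\tau e_n)\,d\tau\,dx' .
\]
By \eqref{eq:chart}, the inner average is $\lesssim h^*(y)$ in absolute value. Where $\psi_i$ is differentiable, $d(y+\tau e_n)/\tau\to(1+|\nabla\psi_i|^2)^{-1/2}$ as $\tau\to0$. The inner average thus tends to $(\chi_i^2h)(y)\sqrt{1+|\nabla\psi_i|^2}$ almost everywhere, and dominated convergence applies. Taking $h=1$ gives \eqref{eq:M}.
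\end{proof}

\begin{lemma}\label{lem:cont}
Assume \eqref{eq:M}. If $g\colon\overline\Omega\to\R$ is a bounded Borel function that is continuous at $\sigma$-almost every point, then $\mean g=\int g\,d\sigma$.
\end{lemma}

\begin{proof}
The functions $v_r=\min\{d/r,1\}$ on $\R^n$ tend to $\1_\Omega$ in $L^1$, and $|\nabla v_r|=r^{-1}\1_{\{d<r\}}$ almost everywhere. So \eqref{eq:M} says that $v_r\to\1_\Omega$ strictly in $BV$. This implies $|\nabla v_r|\,dx\rightharpoonup\sigma$ \cite[Proposition 3.15]{AFP}, and the claim follows from the portmanteau theorem.
\end{proof}

\subsection{Flatness at most points}
We measure the deviation of $\Omega$ from a half-space by the scale-invariant quantity
\[
F(x,r)=\min_{|e|=1}\ r^{-n}\int_{\Omega\cap B_r(x)}|\nabla d-e|^2dz .
\]
The next proof is a version of the standard argument behind Reshetnyak's continuity theorem.

\begin{proposition}\label{prop:flat}
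If \eqref{eq:M} holds, then $\int_{\{d<r\}}F(x,r)\,dx=o(r)$ as $r\to0$.
\end{proposition}

\begin{proof}
Let $\eta>0$. By the definition of the perimeter, there is $X\in C^1_c(\R^n;\R^n)$ with $|X|\le1$ and $-\int_\Omega\dv X\ge\Per(\Omega)-\eta$. With $v_r$ as above, and since $|\nabla d|=1$ almost everywhere in $\Omega$,
\[
\frac1r\int_{\{d<r\}}|\nabla d-X|^2\le\frac{2V(r)}r-2\int X\cdot\nabla v_r=\frac{2V(r)}r+2\int v_r\dv X\le2\eta+o(1).
\]
Choosing $e=\nabla d(x)$ in the definition of $F$, we get for almost every $x\in\Omega$
\[
F(x,r)\lesssim r^{-n}\int_{\Omega\cap B_r(x)}|\nabla d-X|^2dz+\|DX\|_\infty^2r^2+|X(x)-\nabla d(x)|^2 .
\]
If $d(x)<r$, then $\Omega\cap B_r(x)\subset\{d<2r\}$. Integration over $\{d<r\}$ therefore gives $\limsup_{r\to0} r^{-1}\int_{\{d<r\}}F\lesssim\eta$, with a constant depending only on $n$.
\end{proof}

\begin{definition}
Open sets $\Omega_j$ \emph{converge} to an open half-space $\HH$ if every compact subset of $\HH$ lies in $\Omega_j$ for large $j$, and $|(\Omega_j\setminus\HH)\cap B_R|\to0$ for every $R$.
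\end{definition}

\begin{lemma}\label{lem:compact}
Let $\Omega_j$ be bounded open sets with distance functions $d_j$, and let $e_j\to e$ be unit vectors. If $d_j(0)\to\rho\in(0,\infty)$ and $\int_{\Omega_j\cap B_j}|\nabla d_j-e_j|^2\to0$, then a subsequence of $\Omega_j$ converges to $\HH=\{z:z\cdot e>-\rho\}$.
\end{lemma}

\begin{proof}
Along a subsequence, $d_j\to\delta$ locally uniformly on $\R^n$ and $\1_{\Omega_j}\rightharpoonup\chi$ weakly-$*$ in $L^\infty$. Since $\nabla d_j=0$ almost everywhere outside $\Omega_j$, we have $\nabla d_j-e\1_{\Omega_j}\to0$ in $L^2_{\rm loc}$. Hence $\nabla\delta=\chi e$, and $\delta\ge0$ is a nondecreasing function of $z\cdot e$.

Compact subsets of $\{\delta>0\}$ eventually lie in $\Omega_j$, so $\chi=1$ on $\{\delta>0\}$. Together with $\delta(0)=\rho$, this forces $\delta(z)=(\rho+z\cdot e)_+$. Thus $\{\delta>0\}=\HH$ and $\chi=\1_\HH$, which gives both required properties.
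\end{proof}

\section{The main contribution}\label{sec:maint}

In this section we assume \eqref{eq:M} and evaluate the first integral in \eqref{eq:split}, together with its analogue for Riesz means.

\begin{proposition}\label{prop:profile}
Let $g\in L^\infty(\Omega)$ have a boundary mean. Let $f\colon(0,\infty)\to\R$ be right-continuous, and continuous except for finitely many jumps. If $|f(w)|\lesssim\min\{w^{\eta-1},w^{-\eta-1}\}$ for some $\eta>0$, then
\[
\lim_{s\to0}\frac1s\int_\Omega g\,f(d/s)\,dx=\mean g\int_0^\infty f(w)\,dw .
\]
\end{proposition}

\begin{proof}
For $f=\1_{[\varepsilon,b)}$, the expression under the limit is $bG_g(bs)-\varepsilon G_g(\varepsilon s)$, and the claim is clear. For general $f$, the regions $\{d<\varepsilon s\}$ and $\{d\ge bs\}$ contribute $O(\varepsilon^\eta+b^{-\eta})$, uniformly in $s$, by \eqref{eq:dyadic}. On $[\varepsilon,b)$ we approximate $f$ uniformly by step functions and use $V(bs)\lesssim bs$.
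\end{proof}

We use two profiles $\phi$. In the \emph{heat case}, $\phi(w)=e^{-w^2}$, and $\gamma\geq0$ is a parameter that we may choose as large as we like. In the \emph{Riesz case} of order $\gamma\ge0$, with $\mu=\gamma+n/2$,
\begin{equation}\label{eq:bessel}
\phi(w)=\frac1{(2\pi)^nL_\gamma}\int_{|\xi|<1}(1-|\xi|^2)^\gamma\cos(2w\xi_1)\,d\xi=\Gamma(\mu+1)w^{-\mu}J_\mu(2w).
\end{equation}
In both cases,
\begin{equation}\label{eq:phi}
0\le1-\phi(w)\le2\min\{1,w^2\},\qquad|\phi(w)|\lesssim w^{-1-\gamma}.
\end{equation}
Set $f_\alpha=-w^\alpha\phi$ for $-1<\alpha<\gamma$, and $f_\alpha=w^\alpha(1-\phi)$ for $-3<\alpha<-1$. The function
\[
I(z)=\int_0^1w^z(\phi-1)\,dw+\int_1^\infty w^z\phi\,dw+\frac1{z+1}
\]
is analytic for $-3<\operatorname{Re}z<\gamma$, $z\ne-1$, and $\int_0^\infty w^{i\xi}f_\alpha\,dw=-I(\alpha+i\xi)$ for $\xi\in\R$. For $\operatorname{Re}z>-1$ we have $I(z)=\int_0^\infty w^z\phi\,dw$. Euler's and Weber's integrals and analytic continuation give
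\begin{equation}\label{eq:mellin}
I(z)=\frac12\Gamma\Big(\frac{1+z}2\Big)\quad\text{(heat case)},\qquad I(z)=\frac{\Gamma(\mu+1)\Gamma(\frac{1+z}2)}{2\Gamma(\mu+\frac{1-z}2)}\quad\text{(Riesz case)}.
\end{equation}

\begin{corollary}\label{cor:maint}
Let $g\in L^\infty(\Omega)$ have a boundary mean, and let $\alpha\in(-3,\gamma)\setminus\{-1\}$. Then
\[
\int_\Omega g\,d^\alpha\big(1-\phi(d/s)\big)dx=\int_\Omega g\,d^\alpha dx-I(\alpha)\mean gs^{1+\alpha}+o(s^{1+\alpha}),
\]
where the first term on the right is omitted if $\alpha<-1$. Moreover,
\[
\int_\Omega g\,d^{-1}\big(1-e^{-d^2/s^2}\big)dx=\int_{\{d\ge s\}}g\,d^{-1}dx+\frac{\gamma_E}2\mean g+o(1).
\]
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:profile} to $f_\alpha$ and to $w^{-1}(1-e^{-w^2}-\1_{[1,\infty)}(w))$. The latter function has integral $\gamma_E/2$.
\end{proof}

In the heat case, $wf_\alpha'$ is integrable. As in \cite{K}, Fubini's theorem gives, for every bounded $g$,
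\begin{equation}\label{eq:conv}
\frac1s\int_\Omega g\,f_\alpha(d/s)\,dx=-\int_0^\infty wf_\alpha'(w)G_g(sw)\,dw .
\end{equation}

\begin{proposition}\label{prop:wiener}
If $g\in L^\infty(\Omega)$ and \eqref{eq:conv} tends to $-I(\alpha)A$ as $s\to0$, then $G_g(r)\to A$ as $r\to0$.
\end{proposition}

\begin{proof}
We use the Wiener--Pitt theorem \cite[Chapter II]{Ko} in multiplicative form. Let $k\in L^1(0,\infty)$ satisfy $\int w^{i\xi}k\,dw\ne0$ for all real $\xi$, and let $G$ be bounded and slowly oscillating at $0$. The theorem states that $\int k(w)G(sw)\,dw\to A\int k\,dw$ as $s\to0$ implies $G(s)\to A$.

For $k=-wf_\alpha'$, integration by parts gives $\int w^{i\xi}k\,dw=-(1+i\xi)I(\alpha+i\xi)$, which has no zeros by \eqref{eq:mellin}. The function $G_g$ is bounded, and for $1\le\tau\le\tau_0$,
\[
|G_g(\tau r)-G_g(r)|\lesssim\tau_0-1+\frac{V(\tau_0r)-V(r)}r .
\]
By \eqref{eq:M}, the right-hand side tends to $(\tau_0-1)(1+\Per(\Omega))$ as $r\to0$. Thus $G_g$ is slowly oscillating.
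\end{proof}

\section{Heat kernel comparisons}\label{sec:kernel}

We first collect known bounds. We then show that the kernels are continuous under convergence to a half-space, and finally compare them with the Green function.

\subsection{Known inequalities}
Let $\omega\colon[0,1]\to\R^n$ be a Brownian bridge from $0$ to $0$ for the generator $\Delta$. For every open set \cite{Si},
\begin{equation}\label{eq:loop}
q_t(x)=\Pr\big(x+\sqrt t\,\omega(\tau)\in\Omega\text{ for all }\tau\in[0,1]\big).
\end{equation}
Let $T_t=e^{t\Delta}1$, the probability that Brownian motion stays in $\Omega$ up to time $t$. Then
\begin{equation}\label{eq:known}
0\le1-q_t\le2ne^{-d^2/(nt)},\qquad0\le1-T_t\le2ne^{-d^2/(4nt)},\qquad q_t\le3^{n/2}T_{t/3}^2 .
\end{equation}
The first two bounds follow from the reflection principle, applied to the $2n$ faces of a cube inscribed in $B_{d(x)}(x)$. The third is due to van den Berg \cite{B09}. To obtain it, write $p_\Omega(x,x;t)$ as a composition of three kernels at time $t/3$, and bound the middle one by $(4\pi t/3)^{-n/2}$.

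To treat the two cases of Section~\ref{sec:maint} together, we set
\[
Q_s=q_{s^2}\quad\text{(heat case)},\qquad Q_s=\frac{s^n}{L_\gamma}\sum_{\lambda_k<s^{-2}}(1-s^2\lambda_k)^\gamma u_k^2\quad\text{(Riesz case)}.
\]
These functions are unchanged when $\Omega$, $x$ and $s$ are dilated together, and
\begin{equation}\label{eq:Q}
0\le Q_s\lesssim q_{s^2}\le1,\qquad|Q_s-1|\lesssim(s/d)^{1+\gamma}\quad\text{on }\{d\ge s\}.
\end{equation}
In the heat case the last bound follows from \eqref{eq:known}. In the Riesz case it is a result of Frank and Larson \cite[Theorem 2.1]{FL}, valid for all open sets and all $\gamma\ge0$.

\subsection{Convergence to a half-space}

\begin{lemma}\label{lem:conv}
Let bounded open sets $\Omega_j$ converge to $\HH=\{z\cdot e>-\rho\}$, where $|e|=1$ and $\rho>0$. Then $Q_1^{\Omega_j}(0)\to1-\phi(\rho)$ in both cases.
\end{lemma}

\begin{proof}
Fix $t>0$. A loop that stays in $\HH$ has compact range, so it stays in $\Omega_j$ for large $j$. By \eqref{eq:loop} and Fatou's lemma, $\liminf q_t^{\Omega_j}(0)\ge1-e^{-\rho^2/t}$.

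For the upper bound, let $m\geq1$ and $Y_k=\sqrt t\,\omega(k2^{-m})$ for $0<k<2^m$. Then
\[
q_t^{\Omega_j}(0)\le\Pr(Y_k\in\HH\text{ for all }k)+\sum_k\Pr(Y_k\in\Omega_j\setminus\HH).
\]
Each $Y_k$ has a density, so the sum tends to $0$ as $j\to\infty$. As $m\to\infty$, the first term decreases to at most the probability that the loop stays in $\overline\HH$. That probability is at most $1-e^{-\rho'^2/t}$ for every $\rho'>\rho$. Thus $q_t^{\Omega_j}(0)\to1-e^{-\rho^2/t}$ for all $t>0$, which settles the heat case.

It follows that the Laplace transforms of the measures $\sum_ku_k(0)^2\delta_{\lambda_k}$ associated with $\Omega_j$ converge. The limit is the Laplace transform of the image of $(2\pi)^{-n}(1-\cos2\rho\xi_1)\,d\xi$ under $\xi\mapsto|\xi|^2$. By the continuity theorem for Laplace transforms, the measures converge vaguely on $[0,\infty)$. The limit has no atoms, so we may integrate $(1-\lambda)^\gamma\1_{[0,1)}(\lambda)$. In view of \eqref{eq:bessel}, this gives the Riesz case.
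\end{proof}

\subsection{Comparison with the Green function}
This subsection is needed only for Theorem~\ref{thm:rel} and Corollary~\ref{cor:end}. Let $\Omega$ have Lipschitz boundary, and fix a pole in each of its finitely many components. On each component, let $\Gr$ be the Green function and $K\,d\sigma$ the harmonic measure for that pole. Write $h_r(y)$ for the $\sigma$-average of a function $h$ over $\partial\Omega\cap B_r(y)$.

We use the following classical results of Dahlberg \cite{Dah} and of Jerison and Kenig \cite{JK81,JK82}; see also \cite[Chapters 1 and 2]{Ke}. There are $r_0>0$ and $p>2$ such that, for $y\in\partial\Omega$ and $r<r_0$:
\begin{enumerate}
\item[(H1)] $K_{2r}(y)\asymp K_r(y)$ and $(K^p)_r(y)\lesssim K_r(y)^p$.
\item[(H2)] $\Gr(x)\asymp d(x)K_{d(x)}(y)$ for $x\in\cone(y)$ with $d(x)<r_0$.
\item[(H3)] For almost every $y$, the boundary has a tangent plane at $y$ with inner normal $\nu$, we have $0<K(y)<\infty$, and $\nabla\Gr\to K(y)\nu$ nontangentially. Consequently, $\Gr(x)/d(x)\to K(y)$ as $x\to y$ in $\cone(y)$.
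\end{enumerate}
We also use the boundary Harnack principle in its H\"older form, from the same sources.
\begin{enumerate}
\item[(H4)] Let $D$ be the region above an $L$-Lipschitz graph, with vertical direction $e$. There are $M,C,\theta>0$, depending only on $L$ and the dimension, with the following property. Let $Y\in\partial D$, and let $v>0$ and $w$ be harmonic in $D\cap B_{Mr}(Y)$ and vanish continuously on $\partial D\cap B_{Mr}(Y)$. Then, for distinct $X,X'\in D\cap B_r(Y)$,
\[
\Big|\frac wv(X)\Big|+\Big(\frac r{|X-X'|}\Big)^\theta\Big|\frac wv(X)-\frac wv(X')\Big|\le C\,\frac{\sup_{D\cap B_{Mr}(Y)}|w|}{v(Y+re)} .
\]
\end{enumerate}
This is usually stated for $w\ge0$. The general case follows by splitting the values of $w$ on the boundary of a Lipschitz cylinder into their positive and negative parts.

Consider the $\ell^2$-valued function
\[
W_t(x)=\frac{(4\pi t)^{n/4}}{\Gr(x)}\big(e^{-t\lambda_k/2}u_k(x)\big)_{k\ge1},\qquad\text{so that}\quad\|W_t\|=q_t^{1/2}/\Gr .
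\]

\begin{lemma}\label{lem:bhp}
For all small $s=\sqrt t$, all $y\in\partial\Omega$ and all $x,x'\in\Omega\cap B_{as}(y)$,
\[
\|W_t(x)\|\lesssim\frac1{sK_s(y)},\qquad\|W_t(x)-W_t(x')\|\lesssim\frac{(|x-x'|/s)^\theta}{sK_s(y)} .
\]
\end{lemma}

\begin{proof}
Let $(c_k)$ be a finitely supported unit vector in $\ell^2$. The function
\[
w(x,\tau)=(4\pi t)^{n/4}\sum_kc_ke^{-t\lambda_k/2}u_k(x)\cosh\big(\sqrt{\lambda_k}\,\tau\big)
\]
is harmonic in $\Omega\times\R$. It vanishes continuously on the boundary, since Lipschitz domains are regular for the Dirichlet problem. The Cauchy--Schwarz inequality and $2|\tau|\sqrt{\lambda_k}\le t\lambda_k/2+2\tau^2/t$ give
\[
|w(x,\tau)|\le2^{n/4}e^{\tau^2/t}q_{t/2}(x)^{1/2}\le2^{n/4}e^{\tau^2/t}.
\]
Apply (H4) in a chart of $\Omega\times\R$, with $v(x,\tau)=\Gr(x)$, $Y=(y,0)$ and $r=as$. The supremum of $|w|$ is $\lesssim1$, and $v(Y+re)\asymp sK_s(y)$ by (H1) and (H2). Now set $\tau=0$ and take the supremum over $(c_k)$.
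\end{proof}

\section{Error estimates in the three regions}\label{sec:regions}

Throughout this section, $\Omega$ satisfies \eqref{eq:M}, we fix $0<\varepsilon<1<b$, and
\[
E_s=\big|Q_s-1+\phi(d/s)\big| .
\]
We estimate $E_s$ on $\{d\ge bs\}$, on $\{\varepsilon s\le d<bs\}$ and on $\{d<\varepsilon s\}$.

\subsection{The bulk}

\begin{proposition}\label{prop:bulk}
If $\alpha<\gamma$, then $\int_{\{d\ge bs\}}d^\alpha E_s\,dx\lesssim b^{\alpha-\gamma}s^{1+\alpha}$, with a constant independent of $b$.
\end{proposition}

\begin{proof}
By \eqref{eq:phi} and \eqref{eq:Q}, $E_s\lesssim(s/d)^{1+\gamma}$ in this region. The claim follows from \eqref{eq:dyadic}.
\end{proof}

\subsection{The intermediate region}

\begin{proposition}\label{prop:mid}
We have $\int_{\{\varepsilon s\le d<bs\}}E_s\,dx=o(s)$ as $s\to0$.
\end{proposition}

\begin{proof}
Let $\eta>0$. We claim that there is an integer $R>b$ such that, for all $x$ and $s$,
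\[
\varepsilon s\le d(x)<bs\quad\text{and}\quad F(x,Rs)<R^{-n-1}\qquad\text{imply}\qquad E_s(x)<\eta .
\]
Otherwise there is a counterexample $(x_j,s_j)$ for each $R=j>b$. The sets $\Omega_j=(\Omega-x_j)/s_j$ then satisfy $\varepsilon\le d_j(0)<b$ and $\int_{\Omega_j\cap B_j}|\nabla d_j-e_j|^2<1/j$ for suitable unit vectors $e_j$. By Lemmas~\ref{lem:compact} and \ref{lem:conv}, $E_{s_j}(x_j)\to0$ along a subsequence, which is a contradiction.

By the claim and Proposition~\ref{prop:flat}, the part of the region where $E_s\ge\eta$ has measure at most
\[
R^{n+1}\int_{\{d<Rs\}}F(x,Rs)\,dx=o(s).
\]
Since $E_s\lesssim1$, the integral is at most $\eta V(bs)+o(s)$. As $\eta$ is arbitrary, we are done.
\end{proof}

\subsection{The region closest to the boundary}
The following inequality replaces Hardy's inequality on Lipschitz domains. The argument is that of \cite{Sa}, and estimates of this kind appear in the work of Savar\'e and Schimperna \cite{SS} on domain perturbations. We include the short proof.

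\begin{lemma}\label{lem:transl}
Let $\Omega$ have Lipschitz boundary. For all $u\in H^1_0(\Omega)$ with $\Delta u\in L^2(\Omega)$ and all $r>0$,
\[
\int_{\{d<r\}}u^2dx\lesssim r^3\|\nabla u\|_2\|\Delta u\|_2 .
\]
\end{lemma}

\begin{proof}
Since $\|u\|_2\lesssim\|\nabla u\|_2\lesssim\|\Delta u\|_2$, we may assume that $r$ is small. Let $v=\chi_iu\in H^1_0(D_i)$, extended by zero, and let $f=-\Delta v$ in $D_i$. The product rule gives $\|\nabla v\|_2\lesssim\|\nabla u\|_2$ and $\|f\|_2\lesssim\|\Delta u\|_2$.

For $h>0$, the translate $v^h=v(\cdot-he_n)$ belongs to $H^1_0(D_i)$ and vanishes on the strip $S_h=\{0<x_n-\psi_i(x')<h\}$. Because $\|\nabla v^h\|_2=\|\nabla v\|_2$,
\[
\int_{S_h}|\nabla v|^2\le\|\nabla(v-v^h)\|_2^2=2\int\nabla v\cdot\nabla(v-v^h)=2\int_{D_i}f\,(v-v^h)\le2h\|f\|_2\|\nabla v\|_2 .
\]
Integrating along vertical segments from the boundary gives $\int_{S_h}v^2\le h^2\int_{S_h}|\nabla v|^2$. By \eqref{eq:chart}, $\{d<r\}\cap\supp\chi_i\subset S_h$ for $h=r\sqrt{1+L^2}$. Summing over $i$ completes the proof.
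\end{proof}

\begin{proposition}\label{prop:near}
If $\alpha$ is admissible, there are $\kappa>-\alpha$ and $s_0>0$ such that
\begin{equation}\label{eq:near}
\int_{\{d<r\}}q_{s^2}\,dx\lesssim s\,(r/s)^\kappa\qquad\text{for }0<r\le s\le s_0 .
\end{equation}
For Lipschitz boundaries one can take $\kappa=3$. Moreover, with a constant independent of $\varepsilon$,
\begin{equation}\label{eq:near2}
\int_{\{d<\varepsilon s\}}d^\alpha\big(q_{s^2}+E_s\big)dx\lesssim\big(\varepsilon^{\alpha+\kappa}+\varepsilon^{\alpha+3}\big)s^{1+\alpha}\qquad\text{for }s\le s_0 .
\end{equation}
\end{proposition}

\begin{proof}
Since $q_t\le1$, the bound \eqref{eq:near} always holds with $\kappa=1$. This covers $\alpha>-1$.

For the other cases, let $T=T_{s^2/3}$. By \eqref{eq:known}, it suffices to prove \eqref{eq:near} with $T^2$ in place of $q_{s^2}$. Let $a_k=\int_\Omega u_k$. For $m=1,2$ and $\tau>0$, we have $\tau^me^{-2\tau}\le1-e^{-\tau}$. Hence
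\[
\sum_k(t\lambda_k)^me^{-2t\lambda_k}a_k^2\le\sum_k(1-e^{-t\lambda_k})a_k^2=\int_\Omega(1-T_t)\,dx\lesssim\sqrt t,
\]
where the last step uses \eqref{eq:known} and \eqref{eq:dyadic}. With $t$ replaced by $s^2/3$, this reads
\begin{equation}\label{eq:T}
\|\nabla T\|_2\lesssim s^{-1/2},\qquad\|\Delta T\|_2\lesssim s^{-3/2}.
\end{equation}
If the boundary is Lipschitz, Lemma~\ref{lem:transl} now gives $\int_{\{d<r\}}T^2\lesssim r^3s^{-2}$. This is \eqref{eq:near} with $\kappa=3$.

Suppose instead that $\alpha>\alpha^*(c_w)$. Choose $c,\Lambda$ satisfying \eqref{eq:hardy} and $0<\beta<\min\{1/c,1/2\}$ such that $\kappa=2+2\beta>-\alpha$. We use a truncated form of the weight in \cite{Da},
\[
v=\big(\max\{d,r\}^{-\beta}-s^{-\beta}\big)_+,\qquad A=\|vT/d\|_2<\infty .
\]
It vanishes on $\{d\ge s\}$ and satisfies $|\nabla v|\le\beta(v+s^{-\beta})/d$ and $vd\le s^{1-\beta}$. By \eqref{eq:hardy} and \eqref{eq:T}, $\|T/d\|_2\lesssim s^{-1/2}$ for $s\le1$. Insert the identity
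\[
\|\nabla(vT)\|_2^2=\|T\nabla v\|_2^2-\int_\Omega v^2T\Delta T
\]
into \eqref{eq:hardy} with $f=vT$. The preceding bounds give
\[
A^2\le c^2\big(\beta A+Cs^{-\beta-1/2}\big)^2+Cs^{-\beta-1/2}A+\Lambda s^2A^2 .
\]
As $c\beta<1$, we obtain $A\lesssim s^{-\beta-1/2}$ for small $s$. On $\{d<r\}$ we have $v+s^{-\beta}=r^{-\beta}$, so
\[
r^{-1-\beta}\|T\|_{L^2(\{d<r\})}\le A+s^{-\beta}\|T/d\|_2\lesssim s^{-\beta-1/2}.
\]
This proves \eqref{eq:near}.

Finally, $E_s\lesssim q_{s^2}+d^2/s^2$ by \eqref{eq:phi} and \eqref{eq:Q}. To get \eqref{eq:near2}, we sum \eqref{eq:near} over dyadic shells for the first term and use \eqref{eq:dyadic} for the second.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We first combine the three regions.

\begin{proposition}\label{prop:error}
If $\alpha<\gamma$ is admissible, then $\int_\Omega d^\alpha E_s\,dx=o(s^{1+\alpha})$ as $s\to0$.
\end{proposition}

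\begin{proof}
In the intermediate region, $d^\alpha\le\max\{\varepsilon^\alpha,b^\alpha\}s^\alpha$. Propositions~\ref{prop:bulk}, \ref{prop:mid} and \ref{prop:near} therefore give
\[
\limsup_{s\to0}s^{-1-\alpha}\int_\Omega d^\alpha E_s\,dx\lesssim b^{\alpha-\gamma}+\varepsilon^{\alpha+\kappa}+\varepsilon^{\alpha+3}.
\]
Let $b\to\infty$ and $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:rough}]
Lipschitz sets satisfy \eqref{eq:M} by Lemma~\ref{lem:nt}. Let $\alpha$ be admissible, and consider the heat case with $\gamma>\max\{\alpha,0\}$. By \eqref{eq:near2}, $Z_\alpha(t)$ is finite for small $t$. It is then finite for all $t$, since $p_\Omega(x,x;t)$ decreases in $t$.

By Proposition~\ref{prop:error}, the second integral in \eqref{eq:split} is $o(t^{(1+\alpha)/2})$ for every bounded $g$. Hence \eqref{eq:main} follows from Corollary~\ref{cor:maint} and \eqref{eq:mellin}, and (ii) follows from Proposition~\ref{prop:wiener}.

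For (i), choose $u_1\ge0$, and suppose that $Z_\alpha(t)<\infty$ for some $\alpha\le-3$ and $t>0$. Then $\int_\Omega d^{-3}u_1^2<\infty$, so $\int_{\{d<r\}}u_1^2=o(r^3)$. Since $V(r)\lesssim r$, the Cauchy--Schwarz inequality gives $\int_{\{d<r\}}u_1=o(r^2)$. Let $\zeta_r\in C_c^\infty(\Omega)$ be a mollification of $\1_{\{d>r/2\}}$ at scale $r/4$. Then $|\Delta\zeta_r|\lesssim r^{-2}\1_{\{d<r\}}$, and
\[
\lambda_1\int_\Omega u_1=\lim_{r\to0}\lambda_1\int_\Omega u_1\zeta_r=-\lim_{r\to0}\int_\Omega u_1\Delta\zeta_r=0 .
\]
This is impossible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:riesz}]
With $s=\lambda^{-1/2}$, the left-hand side equals $L_\gamma\lambda^{\gamma+n/2}\int_\Omega g\,d^\alpha Q_s\,dx$. Apply Proposition~\ref{prop:error}, Corollary~\ref{cor:maint} and \eqref{eq:mellin} in the Riesz case, and note that $L_\gamma\Gamma(\mu+1)=(4\pi)^{-n/2}\Gamma(\gamma+1)$.
\end{proof}

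\begin{proof}[Proof of Theorem~\ref{thm:rel}]
The function $\E_t$ is lower semicontinuous, hence measurable. We prove pointwise convergence and then uniform integrability.

Fix $y$ as in (H3), and let $t_j=s_j^2\to0$ and $x_j\in\cone(y)$. We must show that $q_{t_j}(x_j)/(1-e^{-d(x_j)^2/t_j})\to1$. Passing to a subsequence, we may assume that $d(x_j)/s_j\to\rho\in[0,\infty]$.

If $\rho=\infty$, the claim follows from \eqref{eq:known}. If $0<\rho<\infty$, then $(x_j-y)/s_j$ is bounded. Since $\partial\Omega$ has a tangent plane at $y$, the sets $(\Omega-x_j)/s_j$ converge to $\{z\cdot\nu>-\rho\}$, and Lemma~\ref{lem:conv} applies.

Now let $\rho=0$. Fix $\eta\in(0,1)$ and put $x_j'=y+\eta s_j\nu$, which lies in $\cone(y)$ for large $j$. By the previous case and (H3),
\[
s_j\|W_{t_j}(x_j')\|\to\frac{(1-e^{-\eta^2})^{1/2}}{\eta K(y)} .
\]
By (H1)--(H3), $K_s(y)$ is bounded below for small $s$. Lemma~\ref{lem:bhp} thus gives
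\[
\limsup_js_j\|W_{t_j}(x_j)-W_{t_j}(x_j')\|\le C_y\eta^\theta .
\]
Letting $\eta\to0$, we find $s_j\|W_{t_j}(x_j)\|\to1/K(y)$. By (H3), this means $t_jq_{t_j}(x_j)/d(x_j)^2\to1$, as required.

For uniform integrability, let $s$ be small and $y\in\partial\Omega$ arbitrary. If $x\in\cone(y)$ and $d(x)\le s$, then Lemma~\ref{lem:bhp} and (H2) yield $q_t(x)^{1/2}\lesssim d(x)K_{d(x)}(y)/(sK_s(y))$. If $d(x)>s$, we use $q_t\le1$. Together these give
\[
\E_t(y)\lesssim1+\sup_{r\le s}\Big(\frac{K_r(y)}{K_s(y)}\Big)^2 .
\]
Let $y_0\in\partial\Omega$ and $y\in\partial\Omega\cap B_s(y_0)$. By (H1), $K_s(y)\gtrsim K_s(y_0)$. Moreover, $\sup_{r\le s}K_r(y)$ is bounded by the Hardy--Littlewood maximal function of $K\1_{B_{2s}(y_0)}$ on $\partial\Omega$. The maximal theorem and (H1) imply
\[
\int_{B_s(y_0)}\E_t^{p/2}d\sigma\lesssim s^{n-1}+K_s(y_0)^{-p}\int_{B_{2s}(y_0)}K^p\,d\sigma\lesssim s^{n-1}.
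\]
The boundary is covered by $O(s^{1-n})$ such balls, so $\E_t$ is bounded in $L^{p/2}(\partial\Omega)$ for small $t$. As $p/2>1$, Vitali's theorem gives convergence in $L^1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:end}]
Let $t$ be small and let $y$ be as in (H3). By Lemma~\ref{lem:bhp}, $W_t$ has a limit in $\ell^2$ at $y$. Hence $W_t(x)\Gr(x)/d(x)$ converges in $\ell^2$ as $x\to y$ in $\cone(y)$. This shows that all $\partial_\nu u_k(y)$ exist and that $q_t(x)/d(x)^2\to N_t(y)$.

(i) It follows that $|tN_t-1|\le\E_t$, so the first limit is a consequence of Theorem~\ref{thm:rel}. Karamata's theorem \cite[Chapter IV]{Ko} gives the second limit almost everywhere. The expression in that limit is $\lesssim tN_t$ with $t=1/\lambda$. It is therefore uniformly integrable and converges in $L^1$.

(ii) The function $h=gq_t/d^2$ satisfies $\sup_{\cone(y)}|h|\lesssim(1+\E_t(y))/t$. By Lemma~\ref{lem:nt}, $\mean h=\int gN_t\,d\sigma$. By \eqref{eq:near} with $\kappa=3$, $G_{|h|}(r)$ is bounded, and it is $O(1/r)$ at infinity. For $\eta=\alpha+3\in(0,1)$, Fubini's theorem gives
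\[
\eta Z_{g,\alpha}(t)=\eta\int_\Omega h\,d^{\eta-1}dx=\eta(1-\eta)\int_0^\infty r^{\eta-1}G_h(r)\,dr ,
\]
and this tends to $\mean h$ as $\eta\to0$.

(iii) All constants below are independent of $\alpha\in(-3,-2]$. Integrating along vertical lines in each chart and using \eqref{eq:chart}, we bound the second integral in \eqref{eq:split} by a constant times
\[
1+\|\E_t\|_{L^1}\int_0^\infty\tau^\alpha\min\{1,\tau^2/t\}\,d\tau\lesssim\frac{s^{1+\alpha}}{\alpha+3}\big(s+\|\E_t\|_{L^1}\big),\qquad s\le1 .
\]
For the first integral we use \eqref{eq:conv}. In this range $f_\alpha$ is decreasing, so integration by parts gives $\int_0^\infty w|f_\alpha'|\le2/(\alpha+3)$ and $\int_R^\infty w|f_\alpha'|\le2/R$ for $R\ge1$. Thus \eqref{eq:conv} differs from $-I(\alpha)\mean g$ by at most
\[
\frac2{\alpha+3}\sup_{r\le Rs}|G_g(r)-\mean g|+\frac CR .
\]
Multiply by $\alpha+3$, let $s\to0$, and then let $R\to\infty$.
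\end{proof}

\section{Examples}\label{sec:ex}

The first example compares Theorem~\ref{thm:main} with \cite{K}. The other two show what is lost without the Lipschitz assumption.

\begin{example}[Large Hardy constants]\label{ex:cone}
For $\delta\geq0$, let $C_\delta=\{x\in\R^3:x_3\geq0,\ |x'|\le\delta x_3\}$. For $\delta>0$, the set $\Omega_\delta=B_1\setminus C_\delta$ has Lipschitz boundary. We claim that $c_w(\Omega_\delta)\to\infty$ as $\delta\to0$.

Suppose that $c_w(\Omega_\delta)<c$ along a sequence $\delta\to0$. Concentrating test functions at the origin in \eqref{eq:hardy} gives
\[
\int\frac{f^2}{\dist(x,C_\delta)^2}\,dx\le c^2\int|\nabla f|^2dx\qquad\text{for all }f\in C_c^\infty(\R^3\setminus C_\delta).
\]
In the limit, this inequality holds for the half-line $C_0$. Since $C_0$ has zero capacity, Fatou's lemma extends it to all $f\in C_c^\infty(\R^3)$. This is impossible, because $|x'|^{-2}$ is not locally integrable.
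\end{example}

\begin{example}[H\"older boundaries]\label{ex:thorn}
Let $m>1$ and $\Omega=\{x\in B_1\subset\R^3:x_3<|x'|^{1/m}\}$. This connected set has $C^{0,1/m}$ boundary and satisfies \eqref{eq:M} by Remark~\ref{rem:M}. We show that $Z_\alpha(t)=\infty$ for all $t>0$ and all $\alpha<-2-1/m$.

Put $\varrho=|x|$ and $H=\log(\varrho-x_3)-(2m-1)\log\varrho$. On the removed set, $\varrho-x_3=|x'|^2/(\varrho+x_3)\le\varrho^{2m-1}/2$, so $H\le-\log2$ there. Away from the half-line $C_0$, the function $\log(\varrho-x_3)$ is harmonic, and direct computation gives
\[
\varrho^2\Delta H=1-2m,\qquad x\cdot\nabla H=2-2m,\qquad\varrho^2|\nabla H|^2\ge2e^{-H}\varrho^{2-2m}-1 .
\]
For $\eta\in(0,1)$, the function $w=\varrho^\eta H^2$ therefore satisfies
\[
\varrho^{2-\eta}\Delta w\ge\eta H^2-C_mH-2+4e^{-H}\varrho^{2-2m}\qquad\text{where }H>0 .
\]
If $\varrho_0\in(0,1)$ is small, the right-hand side is nonnegative on $O=\{H>0,\ 0<\varrho<\varrho_0\}\subset\Omega$.

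The function $w$ tends to $0$ on $\partial O$, except on $\overline O\cap\{\varrho=\varrho_0\}$, which is a compact subset of $\Omega$. Since $u_1>0$ is superharmonic, the maximum principle yields $u_1\gtrsim w$ on $O$. For small $x_3>0$ and $3x_3^m<|x'|<4x_3^m$, we have $H\ge1$ and $d\le4x_3^m$. Hence, for $\alpha<0$ and some $\delta>0$,
\[
\int_\Omega d^\alpha u_1^2\,dx\gtrsim\int_0^\delta x_3^{\,2\eta+m(\alpha+2)}dx_3 .
\]
This diverges if $m(\alpha+2)<-1$ and $\eta$ is small enough.
\end{example}

\begin{example}[Sharpness of $\alpha>-1$ under \eqref{eq:M}]\label{ex:dust}
Let $\delta_j=2^{-j}$, $\ell_j=(\delta_j/j)^{1/n}$ and
\[
S=\bigcup_{j\ge1}\big(\delta_j\mathbb Z^n\cap[0,\ell_j]^n\big),\qquad\Omega=B_{2n}\setminus S .
\]
The set $S$ is compact and countable. For $\delta_J\le r<\delta_{J-1}$, its $r$-neighborhood has volume
\[
\lesssim\ell_J^n+r^n\sum_{j<J}(\ell_j/\delta_j)^n\lesssim r/J=o(r),
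\]
so $\Omega$ satisfies \eqref{eq:M}. On the cube $[0,\ell_j]^n$, which has volume $\delta_j/j$, we have $d\le\sqrt n\,\delta_j$. The layer cake formula then gives $\int_{[0,1]^n}d^{-1}dx\gtrsim\sum_j1/j=\infty$.

Since $S$ has zero capacity, $q_t$ is the same as for the ball, and so it is bounded below on $[0,1]^n\setminus S$. Thus $Z_\alpha(t)=\infty$ for all $t>0$ and all $\alpha\le-1$.
\end{example}

\end{document}
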